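\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[Embedding the ball into polydiscs]{Bi-Lipschitz embedding dimension of the ball in polydiscs}
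\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of L{\o}w and Aleksandrov, the unit ball of $\bC^n$ is a closed submanifold of some polydisc, but for $n\ge2$ no such embedding preserves the Kobayashi distance. We prove that there is a holomorphic embedding that preserves it up to a constant factor, and that the smallest dimension of a polydisc admitting one lies between $n^2$ and $Cn^2(\log n)^2$. The bounded symmetric domains with such an embedding turn out to be precisely the products of balls.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Kobayashi distance $\beta$ of the open unit ball $\bB_n\subset\bC^n$ is given by
\begin{equation}\label{eq:ball}
 \cosh\beta(z,w)=\frac{|1-\langle z,w\rangle|}{(1-|z|^2)^{1/2}(1-|w|^2)^{1/2}}.
\end{equation}
We use the same letter for the Kobayashi distance of other domains. On the polydisc $\bD^N$, where $\bD=\bB_1$, it is the maximum of the distances of the coordinates. Holomorphic maps do not increase $\beta$, and on the ball
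\begin{equation}\label{eq:car}
 \beta(z,w)=\sup\{\beta(f(z),f(w)) : f\colon\bB_n\to\bD\text{ holomorphic}\}.
\end{equation}
A general reference for the ball is \cite{Rudin}.

How much of the geometry of the ball can be seen by finitely many bounded holomorphic functions? L{\o}w \cite{Low} and Aleksandrov \cite{Al86} proved that there are proper holomorphic embeddings $\bB_n\to\bD^N$. Stens{\o}nes \cite{St} found a proper holomorphic map $\bB_2\to\bD^3$, and a general theorem of Drinovec Drnov\v sek and Forstneri\v c \cite{DF} gives a proper holomorphic embedding of $\bB_n$ into $\bD^{2n+1}$. These theorems provide no uniform lower bound for the distance between the images of two points.

One may instead ask for finitely many functions that attain the supremum in \eqref{eq:car} for all $z,w$. Such a family is a finite universal set for the Carath\'eodory problem in the terminology of Agler, Lykova and Young \cite{ALY}, and it amounts to an isometric embedding into a polydisc; see Kosi\'nski and Zwonek \cite{KZ} and Kosi\'nski and M\textsuperscript{c}Carthy \cite{KM}. For $n\ge2$ the ball has none, since the Euclidean norm is not the maximum of the moduli of finitely many linear forms.

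Between these two notions lies that of a \emph{holomorphic bi-Lipschitz embedding}, meaning a holomorphic map $F$ with $\beta(F(z),F(w))\ge\varepsilon\beta(z,w)$ for some $\varepsilon>0$ and all $z,w$. Such a map is automatically a proper injective immersion. Coarse geometry places no obstacle in its way: by a theorem of Buyalo, Dranishnikov and Schroeder \cite{BDS}, the ball embeds quasi-isometrically into a product of $2n$ binary trees, and hence into $\bD^{2n}$. But that embedding is not holomorphic. To our knowledge, the existence of a holomorphic one has not been addressed in the literature, even for $n=2$.

\subsection{Main result}
We show that holomorphic bi-Lipschitz embeddings exist, and we determine the necessary dimension up to a logarithmic factor. As we have just seen, about $2n$ discs suffice if either the metric condition or holomorphy is dropped. When both are imposed, the answer is quadratic.

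\begin{theorem}\label{T:main}
Let $N(n)$ be the least $N$ for which there is a holomorphic bi-Lipschitz embedding $\bB_n\to\bD^N$. There is an absolute constant $C$ such that
\[
 n^2\le N(n)\le Cn^2(\log n)^2\qquad\text{for all }n\ge2.
\]
\end{theorem}

We can also locate the best multiplicative constant at large distances, that is, the smallest $\lambda>0$ for which
\begin{equation}\label{eq:qi}
 \beta(F(z),F(w))\ge\lambda^{-1}\beta(z,w)-\mu\qquad(z,w\in\bB_n)
\end{equation}
can hold with some $\mu\ge0$. The following statement contains Theorem \ref{T:main}.

\begin{theorem}\label{T:precise}
Let $n\ge2$.
\begin{enumerate}
\item If a holomorphic map $F\colon\bB_n\to\bD^N$ satisfies \eqref{eq:qi}, then $N\ge n^2$ and $\lambda\ge n$.
\item There is a holomorphic bi-Lipschitz embedding $F\colon\bB_n\to\bD^N$ that satisfies \eqref{eq:qi} with $N\le Cn^2(\log n)^2$ and $\lambda\le Cn(\log n)^2$, where $C$ is an absolute constant.
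\end{enumerate}
\end{theorem}

Thus restricting the supremum in \eqref{eq:car} to a finite family, however large, loses at least a factor $n$. We do not know whether the factors $(\log n)^2$ can be removed.

For part (a), we play a growth estimate against a count of separated points. Rochberg \cite{Ro} and Hartz \cite[Section 3]{Ha} used this technique for maps from the disc with the Dirichlet space metric into balls. The growth estimate needed here holds on average only: a holomorphic function $\bB_n\to\bD$ moves away from its value at the origin with mean speed at most $1/n$.

Part (b) takes more work. We build random functions with positive real part one scale at a time, in the manner of a Riesz product. The building blocks are Gaussian relatives of the polynomials of Ryll and Wojtaszczyk \cite{RW}, and adding such blocks successively is familiar from the construction of inner functions \cite{Al82}. The values of such a function at two distant points perform nearly independent random walks in the hyperbolic plane, so they drift apart. The local lemma then separates all pairs of points at once, much as in the construction of nonrepetitive colorings \cite{AGHR}.

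\subsection{Two consequences}
The upper bound leads to a classification.

\begin{corollary}\label{C:symmetric}
A bounded symmetric domain has a holomorphic bi-Lipschitz embedding into some polydisc if and only if it is biholomorphic to a product of balls.
\end{corollary}

The proof of the lower bound also restricts the extension of bounded functions. In particular, for $n\ge3$, every closed submanifold of $\bD^{2n+1}$ that is biholomorphic to $\bB_n$ carries a bounded holomorphic function with no bounded holomorphic extension.

\begin{corollary}\label{C:extension}
If composition with a map $F\colon\bB_n\to\bD^N$ takes $H^\infty(\bD^N)$ onto $H^\infty(\bB_n)$, then $N\ge n^2$.
\end{corollary}

\subsection{Reader's guide}
Section \ref{S:prelim} fixes notation and contains some elementary estimates. Parts (a) and (b) of Theorem \ref{T:precise} are proved in Sections \ref{S:lower} and \ref{S:upper}, which can be read independently. The two corollaries are derived in Section \ref{S:other}.

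\section{Preliminaries about metrics}\label{S:prelim}

Throughout, $n\ge2$ and $m=n-1$. Unless stated otherwise, $c$ and $C$ denote positive absolute constants, and $C_n$ denotes a constant depending only on $n$. Their values may change from line to line.

A set is \emph{$R$-separated} if $\beta\ge R$ on all pairs of distinct points in it. The invariant volume of a $\beta$-ball of radius $R$ in $\bB_n$ is proportional to $(\sinh R)^{2n}$. Hence such a ball contains at most
\begin{equation}\label{eq:count}
 \Big(\frac{\sinh(R+1/2)}{\sinh(1/2)}\Big)^{2n}\le(2e^R)^{2n}
\end{equation}
points of a $1$-separated set.

\subsection{The half-plane}
On $\bH=\{\zeta\in\bC:\Re\zeta>0\}$, the distance $\beta$ comes from the metric $|d\zeta|/(2\Re\zeta)$. Integrating along a segment gives
\begin{equation}\label{eq:step}
 \beta(\zeta,\zeta+u\Re\zeta)\le|u|\qquad(|u|\le1/2).
\end{equation}
We will measure closeness in $\bH$ by
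\[
 \Phi(\zeta,\zeta')=\frac1{\cosh\beta(\zeta,\zeta')}=\frac{2(\Re\zeta\,\Re\zeta')^{1/2}}{|\zeta+\overline{\zeta'}|}.
\]
Note that $e^{-\beta}\le\Phi\le1$ and that $\log\Phi$ is $1$-Lipschitz for $\beta$ in each variable.

\begin{lemma}\label{L:drift}
If $\zeta,\zeta'\in\bH$ and $|u|\le1/4$, then
\[
 \int_0^{2\pi}\Phi(\zeta+e^{it}u\Re\zeta,\zeta')\,\frac{dt}{2\pi}\le\Big(1-\frac{|u|^2}{40}\Big)\Phi(\zeta,\zeta').
\]
\end{lemma}

\begin{proof}
Let $\phi=\Phi(\cdot,\zeta')$, $y=\Re\zeta$ and $a=y/(\zeta+\overline{\zeta'})$. Since $\Re(1/a)\ge1$, we have $|a-\frac12|\le\frac12$. So at the point $\zeta$,
\[
 \frac{\Delta\phi}{\phi}=\Delta\log\phi+|\nabla\log\phi|^2=-\frac1{2y^2}+\frac{|\frac12-a|^2}{y^2}\le-\frac1{4y^2}.
\]
Apply this at each point of the disc of radius $y/4$ about $\zeta$. There the real part is at most $5y/4$, and $\phi\ge e^{-1/4}\phi(\zeta)$ by \eqref{eq:step}. Thus $\Delta\phi\le-\phi(\zeta)/(10y^2)$ on this disc, so the mean of $\phi$ over the circle of radius $r\le y/4$ is at most $\phi(\zeta)(1-r^2/(40y^2))$.
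\end{proof}

\subsection{Siegel domains}
For $p=(z,w)$ and $q=(z',w')$ in $\bC^m\times\bC$, let
\[
 S(p,q)=w+\overline{w'}-\langle z,z'\rangle,\qquad\rho(p)=\Re w-|z|^2/2.
\]
Then
\begin{equation}\label{eq:ReS}
 \Re S(p,q)=\rho(p)+\rho(q)+|z-z'|^2/2.
\end{equation}
For $h\ge0$ put $U_h=\{\rho>-h\}$, and put $U=U_0$. A Cayley transform maps $U_h$ onto $\bB_n$, and \eqref{eq:ball} becomes
\begin{equation}\label{eq:siegel}
 \cosh\beta_{U_h}(p,q)=\frac{|S(p,q)+2h|}{2(\rho(p)+h)^{1/2}(\rho(q)+h)^{1/2}}.
\end{equation}
For points of $U$, the symbol $\beta$ always means $\beta_U$.

For $x=(a,\omega)\in\partial U$, the \emph{Heisenberg translation}
\[
 \tau_x(p)=(z-a,S(p,x))
\]
is an affine automorphism of $\bC^n$ that sends $x$ to $0$. It preserves $S$, and hence $\rho$.

\begin{lemma}\label{L:basic}
Let $x\in\partial U$.
\begin{enumerate}
\item If $p=(z,w)\in U_1$, then $1+|S(x,0)|\le5(1+|w|)(1+|S(p,x)|)$.
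\item If $p,q\in U$, then $|S(p,q)|\le2|S(p,x)|+2|S(q,x)|$.
\item Let $h>0$, let $g\colon U_h\to\bH$ be holomorphic, let $p\in U_{h/2}$, and put $M=8(1+|S(p,x)|/h)^2$. Then $M^{-1}\le\Re g(p)/\Re g(x)\le M$. If $g(x)=1$, then also $|g(p)|\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $x=(a,\omega)$ and $S=S(p,x)$. By \eqref{eq:ReS}, $|z|^2\le2|w|+2$ and $|z-a|^2\le2|S|+2$. Hence $|\langle z,a\rangle|\le\frac32|z|^2+\frac12|z-a|^2\le3|w|+|S|+4$, and therefore $|S(x,0)|=|\omega|\le2|S|+4|w|+4$.

(b) After applying $\tau_x$, we may take $x=0$. Then $|\langle z,z'\rangle|\le|w|+|w'|$.

(c) By \eqref{eq:siegel}, $e^{2\beta(g(p),g(x))}\le4\cosh^2\beta_{U_h}(p,x)\le M$. In $\bH$ we have $\Re\zeta/\Re\zeta'\le e^{2\beta(\zeta,\zeta')}$ and $|\zeta|\le e^{2\beta(\zeta,1)}$.
\end{proof}

It will be enough to construct embeddings on compact sets, provided the constants are uniform.

\begin{lemma}\label{L:compact}
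Let $N\ge1$ and $\chi\colon[0,\infty)\to\bR$. Suppose that for each compact $K\subset U$ there is a holomorphic map $F\colon U\to\bH^N$ with $\beta(F(p),F(q))\ge\chi(\beta(p,q))$ for all $p,q\in K$. Then there is a holomorphic map for which this holds for all $p,q\in U$.
\end{lemma}

\begin{proof}
Exhaust $U$ by compact sets. Compose the corresponding maps with automorphisms of $\bH^N$ so that they agree at one point. By Montel's theorem, a subsequence converges to a map into $\bH^N$.
\end{proof}

\section{Proof of the lower bounds}\label{S:lower}

\subsection{Mean growth of bounded functions}
Let $\sigma$ be normalized surface measure on $\partial\bB_n$, and put $\ell(r)=-\log(1-r^2)$. By \eqref{eq:ball}, $\ell(|z|)$ differs from $2\beta(0,z)$ by at most $\log4$.

\begin{proposition}\label{P:growth}
Let $F=(f_1,\dots,f_N)\colon\bB_n\to\bD^N$ be holomorphic with $F(0)=0$. For $0<r<1$ and $\delta>0$,
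\begin{align}
 \int\sum_j\ell(|f_j(r\zeta)|)\,d\sigma(\zeta)&\le\frac Nn\,\ell(r),\label{eq:sum}\\
 \int\max_j\ell(|f_j(r\zeta)|)\,d\sigma(\zeta)&\le\frac{1+\delta}n\,\ell(r)+\frac{\log N}\delta.\label{eq:max}
\end{align}
\end{proposition}

\begin{proof}
Let $\varphi_z$ be the involution of $\bB_n$ exchanging $0$ and $z$, and let
\[
 \cL u(z)=\sum_{i=1}^n\partial_i\overline\partial_i(u\circ\varphi_z)(0).
\]
This is a quarter of the invariant Laplacian \cite[Chapter 4]{Rudin}. It is elliptic, annihilates constants, commutes with unitary maps, and satisfies $\cL(\ell(|z|))=n$. If $u$ is real and smooth and $\cL u\le M$, then
\begin{equation}\label{eq:mean}
 \int u(r\zeta)\,d\sigma(\zeta)\le u(0)+\frac Mn\,\ell(r).
\end{equation}
Indeed, the average $v$ of $u-\frac Mn\ell(|z|)$ over the unitary group is radial and satisfies $\cL v\le0$, so $v(0)\ge v(r\zeta)$ by the minimum principle.

The Schwarz lemma gives $\sum_i|\partial_i(f_j\circ\varphi_z)(0)|^2\le(1-|f_j(z)|^2)^2$. In one variable,
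\[
 \partial\overline\partial\,\ell(|\xi|)=\frac1{(1-|\xi|^2)^2},\qquad
 \partial\overline\partial\,(1-|\xi|^2)^{-\delta}=\frac{\delta(1+\delta|\xi|^2)}{(1-|\xi|^2)^{\delta+2}}.
\]
By the chain rule, $\cL(\ell(|f_j|))\le1$, so \eqref{eq:sum} follows from \eqref{eq:mean}. In the same way, $V=\sum_j(1-|f_j|^2)^{-\delta}$ satisfies $\cL V\le\delta(1+\delta)V$. Since $\cL\log V\le\cL V/V$, the function $u=\delta^{-1}\log V$ satisfies $\cL u\le1+\delta$. It dominates each $\ell(|f_j|)$, and \eqref{eq:max} follows.
\end{proof}

\subsection{Counting separated points}

\begin{lemma}\label{L:packing}
Let $R,\varepsilon>0$, $0<r<1$ and $t>1$.
\begin{enumerate}
\item If $E\subset\partial\bB_n$ is measurable, then $rE$ contains an $R$-separated set with at least $\sigma(E)(\cosh R)^{-2n}(1-r^2)^{-n}$ points.
\item There is $M=M(N,\varepsilon,t)$ such that every $\varepsilon$-separated set $Z\subset\bD^N$ satisfies $\sum_{w\in Z}\prod_j(1-|w_j|^2)^t\le M$.
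\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\xi\in\partial\bB_n$. The Poisson kernel $(1-r^4)^n|1-r^2\langle\xi,\zeta\rangle|^{-2n}$ has integral $1$ with respect to $d\sigma(\zeta)$. By \eqref{eq:ball}, it is at least $(\cosh R)^{-2n}(1-r^2)^{-n}$ on $\{\zeta:\beta(r\zeta,r\xi)<R\}$. This set therefore has measure at most $(\cosh R)^{2n}(1-r^2)^n$. As $r\xi$ runs through a maximal $R$-separated subset of $rE$, these sets cover $E$.

(b) The $\beta$-balls of radius $\varepsilon/2$ about the points of $Z$ are disjoint and have equal invariant volume. On each of them, $1-|w_j|^2$ varies by a bounded factor. So the sum is at most a constant times the Lebesgue integral of $\prod_j(1-|w_j|^2)^{t-2}$ over $\bD^N$, which is finite.
\end{proof}

The bound on $N$ needs much less than \eqref{eq:qi}.

\begin{theorem}\label{T:lower}
Let $F\colon\bB_n\to\bD^N$ be holomorphic. Suppose that there are $R,\varepsilon>0$ such that $\beta(F(z),F(w))\ge\varepsilon$ whenever $\beta(z,w)\ge R$. Then $N\ge n^2$.
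\end{theorem}

\begin{proof}
We may assume that $F(0)=0$. Let $a>N/n$ and $t>1$. By \eqref{eq:sum} and Markov's inequality, the set
\[
 E_r=\Big\{\zeta\in\partial\bB_n:\prod_j(1-|f_j(r\zeta)|^2)\ge(1-r^2)^a\Big\}
\]
has measure at least $1-N/(na)>0$. Take an $R$-separated subset of $rE_r$ as in Lemma \ref{L:packing} (a). It is mapped injectively onto an $\varepsilon$-separated set, so part (b) of that lemma shows that $(1-r^2)^{at-n}$ stays bounded as $r\to1$. Hence $at\ge n$. Now let $a\to N/n$ and $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:precise} (a)]
Theorem \ref{T:lower} gives $N\ge n^2$. Normalize so that $F(0)=0$. By \eqref{eq:qi}, the function $\max_j\ell(|f_j(z)|)-\lambda^{-1}\ell(|z|)$ is bounded below. Letting $r\to1$ in \eqref{eq:max}, we get $\lambda^{-1}\le(1+\delta)/n$ for every $\delta>0$.
\end{proof}

\section{Proof of the upper bounds}\label{S:upper}

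In this section we replace $\bB_n$ by $U$ and $\bD$ by $\bH$.

\subsection{Functions built from layers}
The construction has two parameters $2\le B\le A$. A \emph{layer} is a family $(v_x)_{x\in X}$ of holomorphic functions on $U_1$, indexed by a countable set $X\subset\partial U$, such that
\begin{equation}\label{eq:layer}
 \sum_{x\in X}\Big(1+\frac{|S(p,x)|}B\Big)^3|v_x(p)|\le\frac{e^{-\rho(p)}}{100}\qquad(p\in U_1).
\end{equation}
With a layer we associate the real linear operator
\[
 Tg=g+\sum_{x\in X}(\Re g(x))\,v_x.
\]

\begin{lemma}\label{L:layer}
Let $g\colon U_A\to\bH$ be holomorphic and let $p\in U_1$. Then
\[
 \sum_{x\in X}\frac{\Re g(x)}{\Re g(p)}|v_x(p)|\le\frac{8e^{-\rho(p)}}{100}\le\frac14,
\]
and the terms with $|S(p,x)|>A$ contribute at most $B/A$. In particular, $Tg$ is a holomorphic map from $U_1$ to $\bH$.
\end{lemma}

\begin{proof}
Lemma \ref{L:basic} (c) with $h=A$ bounds the quotient by $8(1+|S(p,x)|/B)^2$, so both estimates follow from \eqref{eq:layer}. The series defining $Tg$ converges pointwise and has locally bounded partial sums. Hence $Tg$ is holomorphic, and $\Re Tg\ge\frac34\Re g$.
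\end{proof}

Let $D(z,w)=(A^{1/2}z,Aw)$. This dilation multiplies $S$ and $\rho$ by $A$. Given layers $(v_{l,x})_{x\in X_l}$ with operators $T_l$ for $l\ge1$, define holomorphic maps $f_l\colon U_{A^{-l}}\to\bH$ by
\[
 f_0=1,\qquad f_l\circ D^{-l}=T_l(f_{l-1}\circ D^{-l}).
\]
This makes sense because $f_{l-1}\circ D^{-l}$ is defined on $U_A$. For $p\in U$, Lemma \ref{L:layer} and \eqref{eq:step} give $\beta(f_{l-1}(p),f_l(p))\le\exp(-A^l\rho(p))$. So $(f_l)$ converges locally uniformly to a holomorphic map $f\colon U\to\bH$, and
\begin{equation}\label{eq:tail}
 \beta(f(p),f_k(p))\le2\exp(-A^{k+1}\rho(p))\le1\qquad\text{if }A^{k+1}\rho(p)\ge1.
\end{equation}

\subsection{Localization}
We next show that $\beta(f(p),f(q))$ is determined, up to a bounded error, by the functions $v_{l,x}$ that are not too far from $p$ and $q$.

Call $(p,q)\in U\times U$ \emph{admissible} if $\rho(p)\le\rho(q)$ and $|S(p,q)|\le1$. Its \emph{level} $k$ and its \emph{size} $s$ are the integers defined by
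\[
 A^{-1}<A^k\rho(p)\le1,\qquad A^s\le A^k|S(p,q)|<A^{s+1}.
\]
Then $s\le k$, and \eqref{eq:tail} applies to both $p$ and $q$. By \eqref{eq:siegel},
\begin{equation}\label{eq:size}
 e^{\beta(p,q)}\le|S(p,q)|/\rho(p)\le A^{s+2}.
\end{equation}
Let $p^*=p-(0,\rho(p))\in\partial U$. The \emph{window} of the pair is
\[
 \cW(p,q)=\{(l,x): l\ge1,\ k-30s<l\le k,\ x\in X_l,\ |S(x,D^lp^*)|\le A^{30s}\}.
\]
Replacing $v_{l,x}$ by $0$ for all $(l,x)\notin\cW(p,q)$ gives new layers. We denote their operators by $\widetilde T_l$ and the resulting functions by $\widetilde f_l$. These depend on the pair $(p,q)$.

\begin{lemma}\label{L:local}
There is an absolute constant $B_0\ge2$ such that if $B\ge B_0$ and $A=B^{16}$, then every admissible pair of size $s\ge3$ satisfies
\[
 \big|\beta(f_k(p),f_k(q))-\beta(\widetilde f_k(p),\widetilde f_k(q))\big|\le1.
\]
\end{lemma}

\begin{proof}
Heisenberg translations carry layers to layers, and $D^l\tau_\xi=\tau_{D^l\xi}D^l$ for $\xi\in\partial U$. So we may assume that $p^*=0$. Put $j=30s$. Write $\cN u=(u-i\Im u(0))/\Re u(0)$, and let
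\[
 g_l=\cN(f_l\circ D^{-l}),\qquad\widetilde g_l=\cN(\widetilde f_l\circ D^{-l}).
\]
Since $T_l$ is real linear and fixes imaginary constants, $g_l=\cN T_l(g_{l-1}\circ D^{-1})$. By Lemma \ref{L:basic} (c),
\begin{equation}\label{eq:apriori}
 \tfrac18(1+|w|)^{-2}\le\Re g_l(z,w)\le|g_l(z,w)|\le8(1+|w|)^2\qquad\text{on }U_{1/2}.
\end{equation}
The corresponding statements hold for $\widetilde g_l$. We use the norm
\[
 \|h\|=\sup_{(z,w)\in U_{1/2}}\frac{|h(z,w)|}{(1+|w|)^3}
\]
and set $d_l=\|g_l-\widetilde g_l\|$. Then $d_0=0$ and $d_l\le16$. Fix $l\ge1$ with $k-j<l\le k$. We need three estimates.

First, let $h$ be holomorphic on $U_{1/2}$ with $h(0)=0$. This domain contains the Euclidean ball of radius $1/3$ about $0$. Using the Schwarz lemma on that ball and the definition of the norm outside it, we get $|h(P)|\le C\|h\|(|P|+|P|^3)$ for $P\in U_{1/2}$. Moreover, $|D^{-1}(z,w)|\le2A^{-1/2}(1+|w|)$ on $U_{1/2}$. Hence
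\begin{equation}\label{eq:contract}
 \|h\circ D^{-1}\|\le CA^{-1/2}\|h\|.
\end{equation}

Second, Lemma \ref{L:basic} (a) and \eqref{eq:layer} give
\begin{equation}\label{eq:cubic}
 \sum_{x\in X_l}(1+|S(x,0)|)^3|v_{l,x}(z,w)|\le CB^3(1+|w|)^3\qquad\text{on }U_1.
\end{equation}
As $S(x,0)$ is the last coordinate of $x$, it follows that $\|T_lh\|\le CB^3\|h\|$ for all $h$.

Third, $T_l-\widetilde T_l$ only involves points $x$ with $|S(x,0)|>A^j$. For these, \eqref{eq:apriori} gives $|\widetilde g_{l-1}(D^{-1}x)|\le8A^{-j}(1+|S(x,0)|)^3$. So by \eqref{eq:cubic},
\[
 \|(T_l-\widetilde T_l)(\widetilde g_{l-1}\circ D^{-1})\|\le CB^3A^{-j}.
\]

Let $u=T_l(g_{l-1}\circ D^{-1})$ and $\widetilde u=\widetilde T_l(\widetilde g_{l-1}\circ D^{-1})$. The three estimates, with $h=g_{l-1}-\widetilde g_{l-1}$ in \eqref{eq:contract}, show that $\|u-\widetilde u\|\le CB^3(A^{-1/2}d_{l-1}+A^{-j})$. We have $\Re u(0)\ge3/4$ by Lemma \ref{L:layer}, and
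\[
 \Re u(0)\,(g_l-\widetilde g_l)=u-\widetilde u-i\Im(u-\widetilde u)(0)-\Re(u-\widetilde u)(0)\,\widetilde g_l.
\]
Thus $d_l\le14\|u-\widetilde u\|$. Since $B^4=A^{1/4}$, a suitable choice of $B_0$ yields
\[
 d_l\le A^{-1/4}d_{l-1}+A^{1/4-j}.
\]
Iterating from the index $\max(0,k-j)$, we obtain $d_k\le16A^{-j/4}+2A^{1/4-j}\le18A^{-j/4}$.

Now $D^kp=(0,t)$ with $0<t\le1$, and $D^kq=(z,w)$ with
\begin{equation}\label{eq:wq}
 |w|\le|w+t|=A^k|S(p,q)|<A^{s+1}.
\end{equation}
At both points, \eqref{eq:apriori} therefore gives
\[
 \frac{|g_k-\widetilde g_k|}{\Re g_k}\le8d_k(2A^{s+1})^5\le4608\,A^{5-5s/2}\le\frac12.
\]
The lemma follows from \eqref{eq:step}, because $\cN$ composes a function with an isometry of $\bH$.
\end{proof}

\subsection{Random layers}
Put
\[
 \eta=\frac1{n\log n},\qquad L=24n^2,\qquad b=L/2-n-1.
\]
Identify $z\in\bC^m$ with $(t_1,\dots,t_{2m})\in\bR^{2m}$, and let
\[
 I_0=[-L/2+3n,L/2-3n]^{2m},\qquad\Psi(z)=\prod_{i=1}^{2m}\psi(t_i),\qquad\psi(t)=e^{-(|t|-b-1)_+}.
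\]
Since $\sum_{i\in\bZ}\psi(t-Li)\le1+3e^{-n}$ and $6me^{-n}\le1$, we have
\begin{equation}\label{eq:Psi}
 \sum_{a\in L\bZ^{2m}}\Psi(z-a)\le e\qquad(z\in\bC^m).
\end{equation}
The next lemma supplies the building block. Its proof is a moment estimate of Salem--Zygmund type; compare \cite{Ka}.

\begin{lemma}\label{L:block}
There is a random entire function $G$ on $\bC^m$, whose law is invariant under multiplication by unimodular constants, such that
\begin{enumerate}
\item $|G(z)|e^{-|z|^2/2}\le\Psi(z)$ for all $z$ and every outcome;
\item $\bE|G(z)|^2e^{-|z|^2}\ge c\eta$ for all $z\in I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=[-b,b]^{2m}$, let $(\phi_\nu)$ be an orthonormal basis of $L^2(I)$, and let $(\gamma_\nu)$ be independent standard complex Gaussians. Put
\[
 G_0(z)=\pi^{-m/2}\sum_\nu\gamma_\nu\int_Ie^{\langle z,a\rangle-|a|^2/2}\phi_\nu(a)\,da,\qquad H(z)=|G_0(z)|e^{-|z|^2/2}.
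\]
By Parseval's identity,
\[
 \bE H(z)^2=\prod_{i=1}^{2m}\kappa(t_i),\qquad\kappa(t)=\pi^{-1/2}\int_{-b}^be^{-(t-a)^2}\,da.
\]
The variance of $G_0$ is locally bounded, so $G_0$ is almost surely entire. The Gaussian tail estimate gives $\kappa(t)\le\exp(-(|t|-b)_+^2)$. It also gives $\bE H(z)^2\ge1-2me^{-n^2}\ge1/2$ for $z\in I_0$.

Let $Y=\sup H/\Psi$ and $r=2m\log(mL)\ge4$. For fixed $z$, the function $u\mapsto H(z+u)e^{|u|^2/2}$ is the modulus of an entire function. Apply the sub-mean value inequality to its $r$-th power on the polydisc of radius $1/m$. This polydisc has volume at least $m^{-2m}$, and on it $|u|\le1$ and $\Psi(z+u)\le e^2\Psi(z)$. We obtain
\[
 Y^r\le e^{3r}m^{2m}\int_{\bC^m}(H/\Psi)^r.
\]
Since $u-1\le u^2/4$ for real $u$, we have $\kappa(t)^{1/2}/\psi(t)\le\exp(-(|t|-b)_+^2/4)$. The $r$-th power of this function has integral at most $2b+\sqrt\pi\le L$. Together with $\bE|\gamma_1|^r\le r^{r/2}$, this gives
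\[
 \bE Y^r\le e^{3r}r^{r/2}(mL)^{2m}=(e^4\sqrt r)^r.
\]
Let $M=10e^4\sqrt r$, so that $\bP(Y>M)\le10^{-4}$. Define $G=G_0/M$ if $Y\le M$, and $G=0$ otherwise. The invariance and (a) are clear. Since $\bE H(z)^4\le2$, the event $Y>M$ contributes less than $1/4$ to $\bE H(z)^2$ by the Cauchy--Schwarz inequality. So the expectation in (b) is at least $1/(4M^2)\ge c\eta$.
\end{proof}

In the rest of this subsection and in the next one, we take
\[
 B=C_0n^5,\qquad A=B^{16},
\]
where the absolute constant $C_0\ge\max(300,B_0)$ will be fixed below. The constants $c$ and $c_1$ in this subsection do not depend on $C_0$.

A \emph{shift} is one of the $4n$ numbers $\theta\in\{0,6n,12n,\dots,L-6n\}$. Given a shift, let
\[
 X^\theta=\{(a,|a|^2/2+it):a\in(\theta+L\bZ)^{2m},\ t\in B\bZ\}\subset\partial U.
\]
Take independent copies $G_x$ of $G$. For $x=(a,\omega)\in X^\theta$ and $p=(z,w)\in U_1$, put
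\begin{equation}\label{eq:atom}
 v_x(p)=10^{-4}\,G_x(z-a)\,e^{-S(p,x)}\,(2+S(p,x)/B)^{-5}.
\end{equation}
Say that $\theta$ is \emph{good} for $p$ if $z-a\in I_0$ for some $a\in(\theta+L\bZ)^{2m}$. Each of the $2m$ real coordinates of $z$ rules out at most one shift. Hence at least half of the shifts are good for any given point.

\begin{lemma}\label{L:random}
For every outcome, $(v_x)_{x\in X^\theta}$ is a layer. If $0<\rho(p)\le1$ and $\theta$ is good for $p$, then there is $x\in X^\theta$ with $|S(p,x)|\le B$ and $\bE|v_x(p)|^2\ge c\eta$.
\end{lemma}

\begin{proof}
If $\Re\zeta\ge-1/2$, then $|2+\zeta|^2\ge\frac12(1+|\zeta|)^2$. So by \eqref{eq:ReS} and Lemma \ref{L:block} (a), the term with index $x$ in \eqref{eq:layer} is at most
\[
 10^{-4}\,2^{5/2}\,e^{-\rho(p)}\,\Psi(z-a)\,(1+|\Im S(p,x)|/B)^{-2}.
\]
For fixed $a$, the numbers $\Im S(p,x)/B$ run through a coset of $\bZ$, so the last factors sum to less than $4$. Now \eqref{eq:Psi} gives \eqref{eq:layer}.

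For the second statement, choose $a$ with $z-a\in I_0$, and then $t$ with $|\Im S(p,x)|\le B/2$. Since $0\le\Re S(p,x)\le1+mL^2/4\le B/2$, we have $|S(p,x)|\le B$. The estimate follows from \eqref{eq:ReS} and Lemma \ref{L:block} (b).
\end{proof}

Fix a shift $\theta$, let $X_l=X^\theta$ for all $l$, and define the layers by \eqref{eq:atom} with independent functions $G_{l,x}$. The \emph{core} of an admissible pair of level $k$ and size $s\ge3$ is
\[
 \cC(p,q)=\{(l,x):k-s+2\le l\le k,\ x\in X^\theta,\ \min(|S(D^lp,x)|,|S(D^lq,x)|)\le A\}.
\]
By \eqref{eq:ReS}, it has at most $C_ns$ elements. It is contained in the window. Indeed, $l\ge2$ since $s\le k$, and after translating $p^*$ to $0$, Lemma \ref{L:basic} (a) and \eqref{eq:wq} give $|S(x,0)|\le5(1+A^{s+1})(1+A)\le A^{30s}$.

The window is exponentially large in $s$, which would be too large for the local lemma. It is therefore essential that the randomness in the core alone separates $p$ from $q$.

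\begin{lemma}\label{L:twopoint}
Let $\nu$ be the number of integers $l\in[k-s+2,k]$ such that $\theta$ is good for $D^lp$. Fix the values of all $G_{l,x}$ with $(l,x)\notin\cC(p,q)$. Then the expectation over the remaining variables satisfies
\[
 \bE\,\Phi(\widetilde f_k(p),\widetilde f_k(q))\le\exp(4sB/A-9c_1\eta\nu),
\]
where $c_1>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $k-s+2\le l\le k$, and condition in addition on all layers before the $l$-th. This determines $\widetilde f_{l-1}$. Write $\zeta=\widetilde f_{l-1}(p)$ and
\[
 u=\sum_{|S(D^lp,x)|\le A}\frac{\Re\widetilde f_{l-1}(D^{-l}x)}{\Re\zeta}\,v_{l,x}(D^lp),
\]
and define $\zeta'$ and $u'$ in the same way with $q$ in place of $p$. By Lemma \ref{L:layer}, $|u|\le1/4$ and $|\widetilde f_l(p)-\zeta-u\Re\zeta|\le(B/A)\Re\zeta$. So \eqref{eq:step} gives $\beta(\widetilde f_l(p),\zeta+u\Re\zeta)\le2B/A$. The same holds at $q$. Therefore
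\begin{equation}\label{eq:onestep}
 \Phi(\widetilde f_l(p),\widetilde f_l(q))\le e^{4B/A}\,\Phi(\zeta+u\Re\zeta,\zeta'+u'\Re\zeta').
\end{equation}

We have $|S(D^lp,D^lq)|\ge A^{l-k+s}\ge A^2>4A$. By Lemma \ref{L:basic} (b), the sums defining $u$ and $u'$ have no index in common. So $u$ and $u'$ are independent, and each has a rotation invariant law. Applying Lemma \ref{L:drift} in both variables of \eqref{eq:onestep}, we find that the conditional expectation of $\Phi(\widetilde f_l(p),\widetilde f_l(q))$ is at most
\[
 e^{4B/A}\big(1-\bE|u|^2/40\big)\,\Phi(\zeta,\zeta').
\]

Suppose that $\theta$ is good for $D^lp$. Since $\rho(D^lp)\le1$, Lemma \ref{L:random} provides $x$ with $|S(D^lp,x)|\le B$ and $\bE|v_{l,x}(D^lp)|^2\ge c\eta$. The coefficient of this term in $u$ is at least $1/32$, by Lemma \ref{L:basic} (c) with $h=A$. The terms of $u$ are independent with mean zero, so $\bE|u|^2/40\ge9c_1\eta$ for an absolute constant $c_1$. It remains to iterate over $l$ and to use $\Phi\le1$ at the start.
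\end{proof}

\subsection{Large distances}
We use the lopsided form of the Lov\'asz local lemma, due to Erd\H os and Spencer \cite{ES}; see also \cite[Section 5.1]{AS}.

\begin{lemma}\label{L:LLL}
Let $(E_\alpha)$ be a finite family of events. For each $\alpha$, let $J_\alpha$ be a set of indices and let $y_\alpha\in[0,1)$. Suppose that
\[
 \bP\Big(E_\alpha\,\Big|\,\bigcap_{\gamma\in J}E_\gamma^c\Big)\le y_\alpha\prod_{\gamma\in J_\alpha}(1-y_\gamma)
\]
whenever $J$ is disjoint from $J_\alpha\cup\{\alpha\}$ and the condition has positive probability. Then with positive probability none of the events occurs. \qed
\end{lemma}

\begin{proposition}\label{P:large}
There is a holomorphic map $F\colon U\to\bH^N$ such that
\[
 \beta(F(p),F(q))\ge\lambda^{-1}\beta(p,q)-\mu\qquad(p,q\in U),
\]
where $N\le Cn^2(\log n)^2$, $\lambda\le Cn(\log n)^2$ and $\mu>0$.
\end{proposition}

\begin{proof}
Since $B/A=(C_0n^5)^{-15}$, we can fix the absolute constant $C_0$ so that $4B/A\le c_1\eta$ for all $n$. Then $\log A\le C\log n$. Let $N$ be the least multiple of $4n$ with
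\[
 c_1\eta N\ge300\,n\log A,
\]
and let $\lambda=(\log A)/(c_1\eta)$. These numbers obey the stated bounds.

By Lemma \ref{L:compact}, it suffices to obtain the inequality on a compact set $K\subset U$, with $\mu$ depending only on $n$. After a dilation, we may assume that $|S|\le1$ on $K\times K$. Let $Z$ be a maximal $1$-separated subset of $K$.

Take $N$ independent random functions $f^1,\dots,f^N$ as in the previous subsection, using each shift $N/(4n)$ times, and let $F=(f^1,\dots,f^N)$. The window and the core of a pair now mean the corresponding sets of variables $G^i_{l,x}$, for all $i$ together. So the core of a pair of size $s$ still has at most $C_ns$ elements. Let $s_0\ge3$ be an integer, to be chosen depending only on $n$. For each admissible pair $\alpha=(p,q)\in Z\times Z$ of level $k$ and size $s\ge s_0$, let $E_\alpha$ be the event that
\[
 \sum_{i=1}^N\beta(\widetilde f^i_k(p),\widetilde f^i_k(q))\le c_1\eta sN.
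\]
This event depends only on the variables in the window of $\alpha$.

We first estimate its probability when the variables outside the core of $\alpha$ are fixed. At each level, at least half of the shifts are good. So the numbers $\nu$ of Lemma \ref{L:twopoint} for the $N$ functions add up to at least $(s-1)N/2\ge sN/3$. By independence,
\[
 \bE\prod_{i=1}^N\Phi(\widetilde f^i_k(p),\widetilde f^i_k(q))\le\exp\big((4B/A-3c_1\eta)sN\big)\le\exp(-2c_1\eta sN).
\]
On $E_\alpha$, the product is at least $\exp(-c_1\eta sN)$. Markov's inequality gives
\begin{equation}\label{eq:prob}
 \bP(E_\alpha\mid\text{variables outside the core of }\alpha)\le\exp(-c_1\eta sN)\le A^{-300ns}.
\end{equation}

Next we count the pairs $(p,q)$ of size $s$ whose window contains a given variable $G^i_{l,x}$. For such a pair, $A^{-30s}\le\rho(D^lp)\le1$ and $|S(D^lp,x+(0,1))|\le A^{30s}+2$. By \eqref{eq:siegel}, the point $p$ is within distance $60s\log A$ of $D^{-l}(x+(0,1))$. By \eqref{eq:size}, the point $q$ is within distance $2s\log A$ of $p$. So by \eqref{eq:count}, there are at most $A^{130ns}$ such pairs in $Z\times Z$.

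For $\alpha$ of size $s$, let $y_\alpha=A^{-200ns}$, and let $J_\alpha$ consist of the other indices whose window meets the core of $\alpha$. Then
\[
 \sum_{\gamma\in J_\alpha}y_\gamma\le C_ns\sum_{s'\ge s_0}A^{-70ns'}\le s,
\]
provided that $s_0=s_0(n)$ is large. Consequently,
\[
 y_\alpha\prod_{\gamma\in J_\alpha}(1-y_\gamma)\ge A^{-200ns}e^{-2s}\ge A^{-300ns}.
\]
The events $E_\gamma$ with $\gamma\notin J_\alpha\cup\{\alpha\}$ are determined by the variables outside the core of $\alpha$. So \eqref{eq:prob} verifies the hypothesis of Lemma \ref{L:LLL}.

Choose an outcome for which no $E_\alpha$ occurs. By Lemma \ref{L:local}, \eqref{eq:tail} and \eqref{eq:size}, each admissible pair in $Z\times Z$ of size $s\ge s_0$ satisfies
\[
 \beta(F(p),F(q))\ge c_1\eta s-3\ge\lambda^{-1}\beta(p,q)-2c_1\eta-3.
\]
Any two points of $Z$ form an admissible pair in some order, and pairs of smaller size have $\beta(p,q)\le(s_0+2)\log A$. Finally, every point of $K$ is within distance $1$ of $Z$, and $F$ is $1$-Lipschitz. This gives the inequality on $K$ with $\mu=\mu(n)$.
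\end{proof}

\subsection{Small distances}
Bounded distances can be handled by $4n$ further functions, built from periodic layers. In this subsection $B=2$, the parameter $A$ is free again, and constants may depend on $n$ and on the number $R$ below, but not on $A$. Let
\[
 \Gamma=\{(a,|a|^2/2+it):a\in\bZ^{2m},\ t\in\bZ\}\subset\partial U.
\]
For $x,x'\in\Gamma$, the map $\tau_x$ permutes $\Gamma$, and $\tau_{\tau_x(x')}\circ\tau_x=\tau_{x'}$. Every point with $0\le\rho\le1$ is moved into a fixed compact set by some $\tau_x$ with $x\in\Gamma$.

\begin{lemma}\label{L:theta}
There are holomorphic functions $V_1,\dots,V_{2n}$ on $U_1$ such that each family $(V_j\circ\tau_x)_{x\in\Gamma}$ is a layer, and such that the map $\Theta$ with components $\Theta_j=\sum_{x\in\Gamma}V_j\circ\tau_x$ has injective differential at every point of $\partial U$.
\end{lemma}

\begin{proof}
Let $\cV$ be the space of holomorphic functions $V$ on $U_1$ for which $e^{\rho}(1+|w|)^{n+5}|V|$ is bounded. For $p=(z,w)\in U_1$ and $x=(a,\omega)\in\Gamma$, \eqref{eq:ReS} gives
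\[
 (1+|S(p,x)|)^{-n-2}\le C(1+|z-a|^2)^{-n}(1+|\Im S(p,x)|)^{-2}.
\]
The sum of the right-hand side over $\Gamma$ is bounded independently of $p$. So a sufficiently small multiple of any $V\in\cV$ yields a layer. The Poincar\'e series $\Sigma V=\sum_{x\in\Gamma}V\circ\tau_x$ is holomorphic on $U_1$ and invariant under the maps $\tau_x$, $x\in\Gamma$.

Let $\xi\in\partial U$, and let $\phi$ be a complex affine function vanishing at $\xi$. The function $h(z,w)=e^{-w}/(1+w/2)$ satisfies $h(0)=1$ and $|h|<1$ on $\overline U\setminus\{0\}$. On $U_1$, both $|\phi(p)|$ and $1+|w|$ are at most a constant times $1+|S(p,\xi)|$, by \eqref{eq:ReS}. Hence $V^{(M)}=\phi\cdot(h\circ\tau_\xi)^M$ belongs to $\cV$ for $M\ge n+6$.

For $x\ne0$ we have $\tau_x(\xi)\ne\xi$, and $h\circ\tau_\xi\circ\tau_x\to0$ uniformly near $\xi$ as $x\to\infty$ in $\Gamma$. So there are $\delta<1$ and a neighborhood of $\xi$ on which $|h\circ\tau_\xi\circ\tau_x|\le\delta$ for all $x\in\Gamma\setminus\{0\}$. On this neighborhood,
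\[
 |\Sigma V^{(M)}-V^{(M)}|\le\delta^{M-n-6}\sum_{x\in\Gamma}|V^{(n+6)}\circ\tau_x|,
\]
which tends to $0$ uniformly. Thus the differential of $\Sigma V^{(M)}$ at $\xi$ tends to $d\phi$. It follows that the differentials at $\xi$ of the functions $\Sigma V$, $V\in\cV$, span the dual of $\bC^n$.

By invariance and compactness, finitely many of these functions form a map $\Theta'$ with injective differential along $\partial U$. The pairs $(\xi,v)$ with $\xi\in\partial U$ and $|v|=1$ form a manifold of real dimension $4n-2$. For each pair, the complex matrices with $2n$ rows that annihilate $d\Theta'(\xi)v$ have real codimension $4n$. By Sard's theorem, some matrix annihilates none of these vectors. The rows of a small multiple of it give the required linear combinations $V_1,\dots,V_{2n}$.
\end{proof}

\begin{proposition}\label{P:small}
For every $R>0$ there are $\varepsilon>0$ and a holomorphic map $F\colon U\to\bH^{4n}$ such that $\beta(F(p),F(q))\ge\varepsilon\beta(p,q)$ whenever $\beta(p,q)\le R$.
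\end{proposition}

\begin{proof}
Let $T^j$ be the operator of the layer $(V_j\circ\tau_x)_{x\in\Gamma}$. Let $f^j$ be the function obtained by using this layer at every level, and put $F_A=(f^1,\dots,f^{2n})$. We claim that if $A$ is large, then $F_A$ satisfies the desired inequality, with some $\varepsilon>0$, for all $p,q$ such that
\begin{equation}\label{eq:range}
 \beta(p,q)\le R\quad\text{and}\quad A^{-3/4}\le A^l\rho(p)\le A^{-1/4}\text{ for some integer }l\ge1.
\end{equation}
Granting this, consider $(F_A,F_A\circ D^{1/2})$, where $D^{1/2}(z,w)=(A^{1/4}z,A^{1/2}w)$. This map works whenever $\rho(p)\le A^{-2}$. Every compact set can be dilated into this region, so Lemma \ref{L:compact} finishes the proof.

Let $p,q,l$ be as in \eqref{eq:range}. All limits below are taken as $A\to\infty$ and are uniform in $p,q,l$. Choose $x\in\Gamma$ such that $P=\tau_xD^lp$ lies in a fixed compact set, and let $Q=\tau_xD^lq$ and $\varphi=(\tau_xD^l)^{-1}$. By \eqref{eq:ReS} and \eqref{eq:siegel}, the quotient $\rho(Q)/\rho(P)$ lies between $e^{-2R}$ and $e^{2R}$, and $|S(P,Q)|\le CA^{-1/4}$. Hence $|P-Q|\to0$, and both points approach a fixed compact subset of $\partial U$.

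Let $\chi_j$ be the affine automorphism of $\bH$ that sends $f^j_{l-1}(\varphi(0))$ to $1$, and put $g_j=\chi_j\circ f^j_{l-1}\circ\varphi$. This function maps $U_A$ to $\bH$. Since the layer is periodic, $\chi_j\circ f^j_l\circ\varphi=T^jg_j$. By \eqref{eq:siegel}, $\beta_{U_A}(0,\cdot)\to0$ locally uniformly on $\bC^n$, so $g_j\to1$ locally uniformly. Also $|g_j(x')|\le8(1+|S(x',0)|)^2$ for $x'\in\Gamma$, by Lemma \ref{L:basic} (c). In view of \eqref{eq:cubic}, it follows that
\[
 T^jg_j\to1+\Theta_j\qquad\text{locally uniformly on }U_1.
\]
The derivatives converge as well. So for large $A$, Lemma \ref{L:theta} gives
\begin{equation}\label{eq:immersion}
 \max_j|T^jg_j(P)-T^jg_j(Q)|\ge c|P-Q|.
\end{equation}

It remains to control $r_j=\chi_j\circ f^j\circ\varphi-T^jg_j$. Since $\rho$ is concave, $\rho\ge e^{-2R}A^{-3/4}$ on the segment from $P$ to $Q$. Half of this bound holds within Euclidean distance $cA^{-3/4}$ of the segment. There $|T^jg_j-1|\le1/2$ for large $A$, because $|\Theta_j|\le1/100$ on $U$. So \eqref{eq:tail} gives $|r_j|\le C\exp(-cA^{1/4})$ on that set. By Cauchy's estimate, the gradient of $r_j$ tends to $0$ on the segment.

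Thus for large $A$, inequality \eqref{eq:immersion} holds with a smaller $c$ for the functions $\chi_j\circ f^j\circ\varphi$. Their values at $P$ and $Q$ lie in a fixed compact subset of $\bH$. Hence $\beta(F_A(p),F_A(q))\ge c|P-Q|$. Now fix $A$. Then $P$ and $Q$ range over a compact subset of $U$, where $|P-Q|$ dominates a constant multiple of $\beta(P,Q)=\beta(p,q)$. This proves the claim.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{T:precise} (b)]
Combine the coordinates of the map in Proposition \ref{P:large} with those of the map in Proposition \ref{P:small} for $R=2\lambda\mu$. The resulting map $F$ satisfies \eqref{eq:qi} and has at most $Cn^2(\log n)^2$ coordinates. Distinguishing the cases $\beta(p,q)\ge R$ and $\beta(p,q)\le R$, we see that
\[
 \beta(F(p),F(q))\ge\min\Big(\varepsilon,\frac1{2\lambda}\Big)\beta(p,q)\qquad(p,q\in U).
\]
Cayley transforms turn $F$ into a map from $\bB_n$ to a polydisc.
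\end{proof}

\section{Other domains and other notions of embedding}\label{S:other}

\subsection{Bounded symmetric domains}
Let $\mathfrak H$ be the domain of complex symmetric $2\times2$ matrices with positive definite imaginary part. The following lemma is an instance of a classical argument of Remmert and Stein \cite{RS}, which we include for completeness.

\begin{lemma}\label{L:rank}
There is no proper holomorphic map from $\mathfrak H$ to a polydisc.
\end{lemma}

\begin{proof}
Suppose that $(f_1,\dots,f_N)$ is such a map. After discarding components, we may assume that no $f_j$ is constant. Let $u,v$ be an orthonormal basis of $\bR^2$ and let $t\in\bR$. For $\zeta,\omega$ in the upper half-plane, put
\[
 g_j(\zeta,\omega)=f_j\big(\zeta\,uu^T+\omega\,vv^T+t(uv^T+vu^T)\big).
\]
Apply Fatou's theorem for a countable dense set of $\omega$, and then Vitali's theorem. It follows that for almost every $\xi\in\bR$, all the functions $g_j(\xi+i\delta,\cdot)$ converge locally uniformly as $\delta\downarrow0$. By properness, one of the limits has modulus $1$ at $\omega=i$, so it is constant. Hence for some $j$ and all $\omega$, the bounded function $\partial_\omega g_j(\cdot,\omega)$ has boundary value $0$ on a set of positive measure. Therefore $\partial_\omega g_j=0$.

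For fixed $u,v$, the same $j$ occurs for uncountably many real $t$. For fixed $\zeta,\omega$, the complex values of $t$ that give a point of $\mathfrak H$ form a strip about $\bR$. By the identity theorem, the derivative of $f_j$ in the direction $vv^T$ vanishes on all of $\mathfrak H$. Some $j$ occurs in this way for three pairwise non-parallel vectors $v$. The three matrices $vv^T$ span the symmetric matrices, so $f_j$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:symmetric}]
The Kobayashi distance of a product is the maximum of the distances of the factors. So Theorem \ref{T:main} provides an embedding for every product of balls.

Any other bounded symmetric domain has an irreducible factor of rank at least $2$. In its standard realization, this factor meets the Peirce $2$-space of a tripotent of rank $2$ in a Lie ball of dimension at least $3$; see \cite{Loos}. The domain therefore contains the three-dimensional Lie ball, which is biholomorphic to $\mathfrak H$, as a closed submanifold. A bi-Lipschitz embedding is proper, since closed Kobayashi balls in the domain are compact. Its restriction would contradict Lemma \ref{L:rank}.
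\end{proof}

\subsection{Extension of bounded functions}
To pass from surjectivity to separation of points, we use the open mapping argument of \cite[Proposition 3.2]{Ha}.

\begin{proof}[Proof of Corollary \ref{C:extension}]
Composing $F$ with the coordinate functions shows that it is holomorphic. By the open mapping theorem, there is $\delta\in(0,1)$ such that every function in $H^\infty(\bB_n)$ of norm at most $\delta$ equals $g\circ F$ for some holomorphic $g\colon\bD^N\to\bD$. Given $z,w\in\bB_n$, choose a holomorphic $f\colon\bB_n\to\bD$ with $f(z)=0$ and $f(w)=\tanh\beta(z,w)$. Write $\delta f=g\circ F$. Since $g$ does not increase distances,
\[
 \tanh\beta(F(z),F(w))\ge\delta\tanh\beta(z,w).
\]
So Theorem \ref{T:lower} applies.
\end{proof}

The construction in Section \ref{S:upper} controls pairs of points only, and it does not decide whether the hypothesis of Corollary \ref{C:extension} can be met at all.

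\begin{question}
Let $n\ge2$. Are there a finite $N$ and a map $F\colon\bB_n\to\bD^N$ such that composition with $F$ takes $H^\infty(\bD^N)$ onto $H^\infty(\bB_n)$?
\end{question}

\end{document}
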